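\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\DeclareMathOperator{\cl}{cl}
\newcommand{\U}{\mathbb U}
\newcommand{\Qa}{\mathbb Q(\alpha)}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\sloppy

\title{Recognising Near-Regular Matroids from their Rank Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is {\em near-regular} if it can be represented over every field with at least three elements. We show that polynomially many evaluations of the rank function suffice to decide whether an arbitrary matroid is near-regular and, if it is, to determine it completely. This proves the rank-evaluation form of two conjectures of Mayhew, Whittle and van Zwam; we do not bound the time spent between evaluations. The main step is to show that every near-regular matroid is distinguished from all other matroids on its ground set by the ranks of polynomially many sets.
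\end{abstract}

\maketitle

\section{Introduction}

A matroid is {\em near-regular} if it can be represented over every field with at least three elements. These matroids were introduced by Whittle (see \cite{Whittle}). Among the classes defined by representability over every field in a given set, they form the smallest one after the regular matroids. We prove that they can be recognised from few values of the rank function.

\begin{Theorem}\label{main}
For some polynomial $p$, at most $p(n)$ rank evaluations are needed to decide whether an arbitrary $n$-element matroid $M$ is near-regular. If $M$ is near-regular, then these evaluations determine $M$.
\end{Theorem}

Seymour \cite{Seymour} showed that graphic matroids can be recognised in polynomial time from a rank oracle. Truemper \cite{Truemper} did the same for regular matroids, using Seymour's decomposition theorem. Mayhew, Whittle and van Zwam \cite{MWZ} showed that the obvious analogue of that decomposition theorem fails for near-regular matroids. They nevertheless conjectured that near-regular signed-graphic matroids, and also all near-regular matroids, can be recognised in polynomial time from a rank oracle \cite[Conjectures 5.4 and 5.5]{MWZ}. Since Theorem~\ref{main} determines $M$, it gives a polynomial bound on the number of evaluations for every class of near-regular matroids, including both of these. As far as we know, no such bound was known for either class.

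The conjectures also ask that the computation between evaluations take polynomial time. We do not prove this. The degree of our polynomial is very large, and we have not tried to reduce it.

For the neighbouring classes it is the number of evaluations that makes recognition hard. Polynomially many do not suffice for binary matroids \cite{Seymour}, or for frame or lifted-graphic matroids \cite{ChenWhittle}. Geelen and Mayhew showed that they do not suffice for dyadic matroids, nor even for testing equality with a given signed-graphic matroid (see \cite[Theorem 5.3]{MWZ}). The binary and dyadic examples have exponentially many circuit-hyperplanes, each of which can be relaxed without changing the rank of any other set.

Certifying that a matroid is {\em not} near-regular is easy, because the excluded minors are small \cite{HMZ}. The difficulty is to certify that it is. Our second theorem does this, and Theorem~\ref{main} is deduced from it.

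\begin{Theorem}\label{cert}
For some polynomial $q$, every near-regular matroid $N$ on an $n$-element set $E$ has a family of at most $q(n)$ subsets of $E$ such that no other matroid on $E$ gives all of them the same ranks as $N$.
\end{Theorem}

Our plan of checking against a candidate follows the work of Bowler and Jowett \cite{BJ} on connectivity functions. To compare an unknown function with a known candidate, they consider the increment caused by adding one element. Submodularity bounds this increment in one direction and symmetry bounds it in the other, so agreement on a few sets spreads to all sets. In their negative results, the relevant information is carried by the components of an induced subgraph of a hypercube. Both features have analogues here. A rank function is not symmetric, but knowing one deletion and one contraction supplies the second inequality. Agreement then spreads through each component of a certain induced subgraph of a hypercube. Most of our work goes into showing that, for a near-regular candidate, there are only polynomially many components. No decomposition theorem is used.

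Section 2 collects the known results that we need. Section 3 shows how to build a candidate, and reduces Theorem~\ref{main} to Theorem~\ref{cert}. Section 4 reduces Theorem~\ref{cert} to counting components. Section 5 describes the near-regular matroids that have a circuit-hyperplane, and Section 6 uses this description to carry out the count.

\section{Preliminaries}

We follow the terminology of \cite{Oxley}, and write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X-\{e\}$. A matroid with one element counts as connected.

Let $\alpha$ be an indeterminate and let $\U=\{\pm\alpha^i(1-\alpha)^j:i,j\in\mathbb Z\}$. Near-regular matroids are ternary, and their minors and duals are near-regular. We use the following published results.

\begin{Theorem}\label{known}\leavevmode
\begin{enumerate}[$i)$]
\item {\rm\cite{Whittle}} A matroid is near-regular if and only if it is represented by a matrix over $\Qa$ whose subdeterminants all lie in $\U\cup\{0\}$.
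\item {\rm\cite{Bixby,SeymourGF3}} A matroid is ternary if and only if it has no minor isomorphic to $U_{2,5}$, $U_{3,5}$, $F_7$ or $F_7^*$.
\item {\rm(Geelen; see \cite{HMZ})} Every excluded minor for the class of near-regular matroids has at most eight elements. The non-Fano matroid $F_7^-$ is one of them.
\item {\rm(See \cite[Section 2]{HMZ})} Any three elements of $\U$ with sum zero form, in some order, a multiple of $(1,-\alpha,\alpha-1)$.
\item {\rm(Tutte; see \cite[Theorem 4.3.1]{Oxley})} If $f$ is an element of a connected matroid $M$, then $M\backslash f$ or $M/f$ is connected.
\end{enumerate}
\end{Theorem}

Part $iv)$ restates the list of fundamental elements of the near-regular partial field. Note that no two of the six orderings of $(1,-\alpha,\alpha-1)$ are proportional.

Let $\zeta=\exp(\pi i/3)$. Substituting $\zeta$ for $\alpha$ is a ring homomorphism from $\mathbb Z[\alpha,\alpha^{-1},(1-\alpha)^{-1}]$ to $\mathbb C$. It sends $\U$ to the sixth roots of unity, and it sends $1,-\alpha,\alpha-1$ to the three cube roots of unity. The plane has no four points at mutual distance one, so a subset of $\Qa$ whose non-zero differences all lie in $\U$ has at most three elements.

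\begin{definition}
A {\em certificate} for a matroid $N$ on $E$ is a family of subsets of $E$ such that every matroid on $E$ that gives these sets the same ranks as $N$ is equal to $N$.
\end{definition}

\section{Building a Near-Regular Matroid from a Rank Function}\label{build}

We build candidates by majority vote. This is a standard device in the theory of learning from queries; see Heged\H{u}s \cite{Hegedus}.

\begin{Lemma}\label{halving}
Suppose that every near-regular matroid on an $n$-element set $E$ has a certificate of size at most $q$, where $n,q\geq1$. Then, for any matroid $M$ on $E$, we can either determine $M$ or establish that it is not near-regular using at most $300n^2q$ rank evaluations.
\end{Lemma}

\begin{proof}
We work in rounds. Let $\mathcal V$ be the set of near-regular matroids on $E$ that are consistent with the evaluations made so far. These matroids are ternary, so initially $|\mathcal V|\leq3^{n^2}$. If $\mathcal V$ is empty, then $M$ is not near-regular and we stop.

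Call an integer {\em typical} for $X\subseteq E$ if it is the rank of $X$ in more than $\frac{256}{257}|\mathcal V|$ members of $\mathcal V$. If some $X$ has no typical value, then the round consists of evaluating $r_M(X)$.

Otherwise let $\rho(X)$ be the typical value for each $X$. Given any $256$ sets, some member of $\mathcal V$ agrees with $\rho$ on all of them. Each instance of a rank axiom involves at most four sets, so $\rho$ is the rank function of a matroid $N$. A minor $N/P\backslash Q$ with at most eight elements is determined by at most $256$ values $\rho(P\cup X)$, so it is also a minor of a member of $\mathcal V$. Hence $N$ is near-regular by Theorem~\ref{known}$iii)$. The round now consists of evaluating $r_M$ on a certificate for $N$. Either we find that $M=N$, or we find a set whose rank in $M$ is not typical.

In both cases, a round that does not determine $M$ multiplies $|\mathcal V|$ by at most $\frac{256}{257}$. So there are at most $300n^2$ rounds.
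\end{proof}

Thus Theorem~\ref{main} follows from Theorem~\ref{cert}. It remains to compare an unknown matroid with a known near-regular one.

\section{Comparing the Rank Functions}\label{compare}

\begin{definition}
Let $e$ and $t$ be distinct elements of a matroid $N$. An {\em $(e,t)$-set} is a set $W\subseteq E(N)-\{e,t\}$ that spans $e$ and does not span $t$. Two $(e,t)$-sets are {\em neighbours} if one is obtained from the other by adding one element. The vertex sets of the components of the resulting graph are the {\em $(e,t)$-classes}, or simply the {\em classes}.
\end{definition}

If $N/P\backslash Q$ contains $e$ and $t$, then a subset $W$ of its ground set is an $(e,t)$-set there exactly when $W\cup P$ is an $(e,t)$-set of $N$. So adding $P$ takes each class of the minor into a single class of $N$.

\begin{Lemma}\label{moves}\leavevmode
\begin{enumerate}[$i)$]
\item If $W\subseteq W'\subseteq E(N)-\{e,t\}$, where $W$ spans $e$ and $W'$ does not span $t$, then $W$ and $W'$ are $(e,t)$-sets in the same class.
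\item If two $(e,t)$-sets differ by exchanging one element for another, then they are in the same class.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i)$, every set between $W$ and $W'$ is an $(e,t)$-set. For $ii)$, let $I$ be the intersection of the two sets. If $I$ spans $e$, then $i)$ joins both sets to $I$. If not, then both have closure $\cl(I+e)$, and $i)$ joins both to their union.
\end{proof}

The proof of the next lemma uses two inequalities resembling those in \cite[Section 4]{BJ}.

\begin{Lemma}\label{spread}
Let $M$ and $N$ be matroids on $E$ with $M\backslash e=N\backslash e$ and $M/t=N/t$. Suppose that each $(e,t)$-class of $N$ has a member $W$ with $r_M(W+e)=r_N(W+e)$. Then $r(M)=r(N)$, and $r_M(X)\leq r_N(X)$ for all $X\subseteq E$.
\end{Lemma}

\begin{proof}
The rank functions agree on all sets that avoid $e$. In particular they agree on $\{t\}$, and hence on all sets that contain $t$. It remains to consider $W+e$ for $W\subseteq E-\{e,t\}$. Put $\delta(W)=r_M(W+e)-r_M(W)$.

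If $W$ is an $(e,t)$-set of $N$, then $r_M(W+e+t)=r_M(W)+1$, and so
\[\delta(W)=1-\bigl(r_M(W+e+t)-r_M(W+e)\bigr).\]
Let $W\subset W'$ be neighbours. Submodularity applied to the definition of $\delta$ gives $\delta(W')\leq\delta(W)$. Applied to the displayed formula, it gives $\delta(W')\geq\delta(W)$. So $\delta$ is constant on each class, and by hypothesis the constant is zero. Thus $r_M(W+e)=r_N(W+e)$ for every $(e,t)$-set $W$.

If $W$ spans $t$ in $N$, then it does so in $M$, and in both matroids $W+e$ has the rank of $W+e+t$. Finally, if $W$ does not span $e$ in $N$, then $r_N(W+e)=r_M(W)+1\geq r_M(W+e)$.
\end{proof}

To turn this inequality into equality we use two elementary facts about ternary matroids. The first belongs to the theory of weak maps developed by Oxley and Whittle \cite{OW}. The second is the usual signing argument behind unique representability over $GF(3)$ \cite{BL}.

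\begin{Lemma}\label{weak}
Let $M$ and $N$ be matroids of equal rank on $E$ with $r_M\leq r_N$. If $N$ is near-regular, then $M$ is ternary.
\end{Lemma}

\begin{proof}
Otherwise some $M'=M/P\backslash Q$ is one of the matroids in Theorem~\ref{known}$ii)$, with $P$ independent and $Q$ coindependent in $M$. Every basis of $M$ is a basis of $N$, so every basis of $M'$ is a basis of $N'=N/P\backslash Q$. By duality we may assume that $M'$ is $U_{2,5}$ or $F_7$. In the first case $N'=U_{2,5}$, which is impossible.

In the second case $N'$ is simple of rank three, and its dependent triples are among the lines of $F_7$. As $N'$ is ternary, each point is on at most four lines, and therefore on at least two three-point lines. Any two lines of $F_7$ meet, so at most one of them is independent in $N'$. Hence $N'$ is $F_7$ or $F_7^-$, and neither is near-regular.
\end{proof}

\begin{Lemma}\label{ternary}
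Let $B$ be a basis of a ternary matroid $N$ on an $n$-element set $E$. There are at most $n^2$ sets whose ranks distinguish $N$ from every other ternary matroid on $E$ with $B$ as a basis.
\end{Lemma}

\begin{proof}
Represent $N$ by $[I|A]$ with respect to $B$, and a second matroid by $[I|A']$. Agreement on the sets $B-b+g$, for $b\in B$ and $g\notin B$, forces $A$ and $A'$ to have the same support. View this support as a bipartite graph $G$. After scaling, $A$ and $A'$ agree on a maximal forest of $G$.

Add the other edges to this forest one at a time, always choosing one whose ends are closest in the current subgraph. With a shortest path between its ends, the new edge forms a chordless cycle $C$ of $G$. The determinant of the corresponding submatrix is a sum of two terms, each $\pm1$. So the rank of $B\bigtriangleup V(C)$ determines the sign of the new entry from the earlier ones. In all we have used at most $2|B||E-B|$ sets.
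\end{proof}

\begin{Lemma}\label{reduction}
Suppose that every near-regular matroid with at most $n$ elements has at most $c$ $(e,t)$-classes, for every choice of $e$ and $t$. Then every near-regular matroid $N$ with $n$ elements has a certificate of size at most $2+n^2(c+n^2)$.
\end{Lemma}

\begin{proof}
Let $B=\{b_1,\ldots,b_r\}$ be a basis of $N$ and let $E-B=\{g_1,\ldots,g_s\}$. Put $B$ and $E$ in the certificate, so that we need only consider matroids $M$ with $B$ as a basis. Let
\[N_{ij}=N/\{b_{i+1},\ldots,b_r\}\backslash\{g_{j+1},\ldots,g_s\},\]
and define $M_{ij}$ in the same way. Each rank in $M_{ij}$ is given by one rank in $M$. If $i=0$ or $j=0$, then $M_{ij}=N_{ij}$.

For each $i,j\geq1$, put $e=g_j$ and $t=b_i$. Take $W+e$ for one member $W$ of each $(e,t)$-class of $N_{ij}$, and take the sets given by Lemma~\ref{ternary} for $N_{ij}$ and $\{b_1,\ldots,b_i\}$. Add $\{b_{i+1},\ldots,b_r\}$ to each of these sets and put the results in the certificate.

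Suppose that $M$ agrees with $N$ on all the chosen sets. By induction on $i+j$ we may assume that $M_{ij}\backslash e=N_{ij}\backslash e$ and $M_{ij}/t=N_{ij}/t$. Lemmas~\ref{spread} and~\ref{weak} show that $M_{ij}$ is ternary, and Lemma~\ref{ternary} then gives $M_{ij}=N_{ij}$. The case $(i,j)=(r,s)$ says that $M=N$.
\end{proof}

A circuit-hyperplane $X$ with $e\in X$ and $t\notin X$ gives a class whose only member is $X-e$. We shall count classes by passing to minors of this kind, so we study these first.

\section{Near-Regular Matroids with a Circuit-Hyperplane}\label{structure}

The {\em bordered determinant} of a square matrix $A$ is
\[\beta(A)=\det\begin{pmatrix}A&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix}.\]
For a $2\times2$ matrix this is $\pm(a_{11}-a_{12}-a_{21}+a_{22})$. A {\em shift} of a matrix is obtained by adding constants to rows and to columns. Shifting changes no bordered subdeterminant.

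Let $A=(a_{xy})$ be an $X\times Y$ matrix over a field, with $X$ and $Y$ disjoint and non-empty. Take a vector space generated by vectors $h$ and $v_x$, for $x\in X$, subject only to $\sum_{x\in X}v_x=0$. For $y\in Y$ put
\begin{equation}\label{rep}
v_y=h+\sum_{x\in X}a_{xy}v_x .
\end{equation}
Let $N[A]$ be the matroid on $X\cup Y$ represented by the vectors $v_x$ and $v_y$. Then $X$ is a circuit-hyperplane of $N[A]$. For non-empty $T\subseteq X$ and $S\subseteq Y$, the submatrix $A[T,S]$ gives the minor $N[A]/(X-T)\backslash(Y-S)$. When $|T|=|S|$, the determinant of the vectors indexed by $(X-T)\cup S$ is $\pm\beta(A[T,S])$ times a fixed non-zero scalar. In particular, shifting does not change $N[A]$.

Call a matrix over $\Qa$ {\em admissible} if all its bordered subdeterminants lie in $\U\cup\{0\}$.

\begin{Lemma}\label{admissible}
If $X$ is a circuit-hyperplane of a near-regular matroid $N$ and $Y=E(N)-X$, then $N=N[A]$ for an admissible $X\times Y$ matrix $A$.
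\end{Lemma}

\begin{proof}
Represent $N$ in dimension $r(N)$ so that every basis has determinant in $\U$. Fix $x_0\in X$ and $y_0\in Y$. The coefficients of the dependency on $X$ can be taken to be $\pm\det(X-x+y_0)$. The functional $\det(X-x_0,\,\cdot\,)$ vanishes on $X$ and takes values in $\U$ on $Y$. So after scaling the vectors by elements of $\U$, those in $X$ sum to zero, and some functional is $0$ on $X$ and $1$ on $Y$. Now \eqref{rep} holds for some $A$, with $h=v_{y_0}$. The case $|T|=|S|=1$ shows that the fixed scalar above lies in $\U$, so $A$ is admissible.
\end{proof}

Clark, Oxley and van Zwam \cite{COZ} used similar bordered matrices in describing the quaternary matroids with a quaternary relaxation. We need a description that makes no assumption about the relaxation. There will be two outcomes.

\begin{definition}
Suppose that $X\cup Y$ is linearly ordered, and that each element $w$ has a {\em colour} $c(w)$ in the field, with at most three colours in all. An $X\times Y$ matrix is {\em sequential} if, for some such order and colouring,
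\[a_{xy}=c(\max\{x,y\})\quad\text{for all $x$ and $y$}.\]
It is a {\em claw} if, for some such order and colouring with non-zero colours, $a_{xy}=c(x)$ when $c(x)=c(y)$ and $y<x$, and $a_{xy}=0$ otherwise.
\end{definition}

A {\em knot} is a $3\times3$ matrix with bordered determinant zero in which no two rows, and no two columns, differ by a constant. Whether a submatrix is a knot depends only on which bordered subdeterminants vanish.

\begin{Lemma}\label{knot}
After reordering its columns, an admissible knot is a shift of a matrix $\operatorname{diag}(u_0,u_1,u_2)$, where $u_i\in\U$ and $\sum_i u_i^{-1}=0$. If a column can be appended to this diagonal matrix so that it remains admissible, then that column is constant or differs by a constant from one of the three columns. The same holds for rows.
\end{Lemma}

\begin{proof}
Regard the knot as a bilinear form on pairs of vectors with coordinate sum zero. Two matrices give the same form exactly when they are shifts of each other. The form of a knot has rank one. Let $\mu$ and $\nu$ span its left and right kernels.

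No coordinate of $\mu$ is zero, as no two rows differ by a constant. If $w$ is the difference of two columns, then $\mu$ is orthogonal to $w$ and to $\mathbf 1$. So we may take $\mu=(w_1-w_2,w_2-w_0,w_0-w_1)$, which has coordinates in $\U$. The same applies to $\nu$. By Theorem~\ref{known}$iv)$, exactly one ordering of the columns makes $\nu$ proportional to $\mu$. With that ordering, the form has the same kernels as the rank-one form of $\operatorname{diag}(\mu_0^{-1},\mu_1^{-1},\mu_2^{-1})$, so it is a multiple of that form. This gives the diagonal matrix. Each $u_i$ is, up to sign, a $2\times2$ bordered subdeterminant, so it lies in $\U$.

Now append a column $v$, and let $\{i,j,k\}=\{0,1,2\}$. The difference of rows $i$ and $j$ takes at most three values, and on the original columns it takes the distinct values $u_i$, $-u_j$ and $0$. So on these two rows, $v$ differs by a constant from a unique original column, say column $\pi(k)$. If $\pi$ is not injective, then $v$ differs by a constant from one original column on all three rows.

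If $\pi$ is a permutation, subtract $v$ from each original column. This shows that the knot, with its columns reordered by $\pi$, is again a shift of a diagonal matrix. A diagonal matrix has equal left and right kernels, so $\pi$ is the identity by the uniqueness above. Hence $v$ is constant on every pair of rows. The statement for rows follows by transposing.
\end{proof}

\begin{Lemma}\label{claw}
An admissible matrix that contains a knot is a shift of a claw.
\end{Lemma}

\begin{proof}
Shift so that the knot is $\operatorname{diag}(u_0,u_1,u_2)$, on rows $x_0,x_1,x_2$ and columns $y_0,y_1,y_2$. By Lemma~\ref{knot} we can shift each other row so that, on $y_0,y_1,y_2$, it is zero or equals a row of the knot. Treat the other columns in the same way.

Call $(x,y)$ an {\em $i$-pair} if $a_{xy}=u_i$ and $a_{xy_j}=a_{x_jy}=0$ for both $j\neq i$. Replacing $(x_i,y_i)$ by an $i$-pair gives a knot with the same entries. Suppose that $(x,y)$ is a $0$-pair and $a_{x'y}\neq0$. By Lemma~\ref{knot}, row $x'$ differs by a constant on $(y,y_1,y_2)$ from one of
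\[(0,0,0),\quad(u_0,0,0),\quad(0,u_1,0),\quad(0,0,u_2).\]
Its entries on $(y_1,y_2)$ are $(0,0)$, $(u_1,0)$ or $(0,u_2)$. Since $0$, $u_1$ and $-u_2$ are distinct, the constant is zero. Hence $(x',y)$ is a $0$-pair. The same argument applies to columns, and to each $i$.

Consider the bipartite graph of non-zero entries. We have shown that every edge in the component containing $x_iy_i$ is an $i$-pair. The $u_i$ are distinct by Theorem~\ref{known}$iv)$, so these are three different components. Suppose that a fourth component has an edge, with entry $w$. Then $w\in\U$, and $w+u_i\in\U\cup\{0\}$ for each $i$. On substituting $\zeta$ for $\alpha$, the $u_i$ become equally spaced points of the unit circle. One of them is within angle $\pi/3$ of the image of $w$, so the image of some $w+u_i$ has modulus at least $\sqrt3$. This is impossible.

Within the $i$th component the supports of the rows form a chain, since incomparable supports would give a bordered subdeterminant $\pm2u_i$. Give this component colour $u_i$, and order it so that $a_{xy}\neq0$ exactly when $y<x$. Concatenate the three orders. Finally, give all zero rows and columns colour $u_0$, putting the zero rows first and the zero columns last.
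\end{proof}

When there is no knot we work over $\mathbb C$. For the next two lemmas, $A$ is a complex matrix with no knot, whose bordered subdeterminants are all zero or sixth roots of unity. Let $\Delta=\{0,1,\zeta\}$. If $\Delta=\{k,l,m\}$, then $|2k-l-m|=\sqrt3$. Also, a multiset of elements of $\Delta$ is determined by its size and its sum.

\begin{Lemma}\label{triangle}
Some shift of $A$ has all its entries in $\Delta$.
\end{Lemma}

\begin{proof}
Write $a_x$ for row $x$. Any two distinct values of $a_x-a_{x'}$ differ by a sixth root of unity. If there are at most two values, then they lie in a translate of $\Delta$. If there are three, then they form a translate of exactly one of $\Delta$ and $-\Delta$. Write $x\to x'$ if they form a translate of $\Delta$.

If some row $x^*$ has no $x$ with $x^*\to x$, then each $a_x-a_{x^*}$ takes its values in a translate of $\Delta$, and we are done. Otherwise take a shortest directed cycle $x_1\to x_2\to\cdots\to x_\ell\to x_1$, where necessarily $\ell\geq3$. Let $p,q,s\colon Y\to\Delta$ be the surjections that differ by constants from $a_{x_1}-a_{x_2}$, $a_{x_2}-a_{x_3}$ and $a_{x_3}-a_{x_4}$, with indices modulo $\ell$.

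Suppose that $\ell=3$. Then $p+q+s$ is constant, so the multiset $\{p(y),q(y),s(y)\}$ does not depend on $y$. As $p$ is surjective, each column gives an ordering of $\Delta$. An even ordering and an odd ordering agree in one position, and no other ordering has that entry in that position. By surjectivity they cannot both be missing. So three columns give the three orderings of one parity. On these columns $p$, $q$ and $s$ are injective, and $q$ is obtained from $p$ by a rotation of $\Delta$, which is an affine map of $\mathbb C$. They therefore form a knot with $x_1,x_2,x_3$, a contradiction.

So $\ell\geq4$. By minimality of the cycle, $p+q$ and $q+s$ each take at most two values. The multisets $\{p(y),q(y)\}$ cover $\Delta$, and their sums are at distance at most one. Hence they are $\{k,l\}$ and $\{k,m\}$ for some labelling $\Delta=\{k,l,m\}$. That is, in each column exactly one of $p$ and $q$ equals $k$. Likewise there is a $k'$ such that in each column exactly one of $q$ and $s$ equals $k'$.

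Suppose that $k'\neq k$, say $k'=l$. By surjectivity, $(p,q,s)$ takes the values $(l,k,l)$, $(m,k,l)$ and $(k,l,k)$. So $p+q+s$ takes every value in $k+l+\Delta$, and $x_1\to x_4$. This contradicts $x_4\to x_1$ if $\ell=4$, and gives a shorter cycle if $\ell>4$.

Hence $k'=k$. Then $(p,q,s)$ takes the values $(k,l,k)$ and $(k,m,k)$. It does not take the value $(l,k,l)$, since $k+2l$ is at distance $\sqrt3$ from $2k+m$. Similarly it does not take the value $(m,k,m)$. So it takes both $(l,k,m)$ and $(m,k,l)$. Put $\lambda=l-k$ and $\eta=m-k$. On rows $x_1,\ldots,x_4$ and four columns giving these four values, the bordered determinant is
\[\pm\det\begin{pmatrix}0&0&\lambda&\eta\\ \lambda&\eta&0&0\\ 0&0&\eta&\lambda\\ 1&1&1&1\end{pmatrix}=\pm(\lambda-\eta)^2(\lambda+\eta).\]
This has modulus $\sqrt3$, a final contradiction.
\end{proof}

The next lemma is essentially the three-valued case of the description of totally tight game forms by Boros, Gurvich, Makino and Papp \cite{BGMP}. We include a direct proof.

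\begin{Lemma}\label{sequential}
If all entries of $A$ lie in $\Delta$, then $A$ is sequential.
\end{Lemma}

\begin{proof}
It suffices to find a constant row or column. We can then put it last in the order, colour it with its value, and apply induction to the rest. So suppose that there is none.

Every $2\times2$ submatrix has a constant row or column. Otherwise its two diagonals would have no value in common, and its bordered determinant would have modulus $2$ or $\sqrt3$. It follows that, for each $k\in\Delta$, the sets $\{y:a_{xy}=k\}$ form a chain. Let $x_k$ be a row for which this set is largest, and choose $y_k$ outside the set. Column $y_k$ does not contain $k$, so it contains both other values. Hence $a_{x_ly_k}=l$ whenever $l\neq k$. In particular the three rows are distinct, as are the three columns.

Put $d(k)=a_{x_ky_k}$, so that $d(k)\neq k$. For $k\neq l$, the submatrix on $x_k,x_l,y_k,y_l$ has a constant row or column, so $d(k)=l$ or $d(l)=k$. Thus $d$ is a cyclic permutation of $\Delta$. Subtracting $k$ from row $x_k$ turns our $3\times3$ submatrix into a diagonal matrix whose diagonal is a non-zero multiple of the three cube roots of unity. This is a knot, a contradiction.
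\end{proof}

An admissible matrix can be shifted so that one row and one column are zero, and then all its entries lie in $\U\cup\{0\}$. Substituting $\zeta$ for $\alpha$ does not change which bordered subdeterminants vanish, so it changes neither the matroid nor the absence of knots. The lemmas of this section therefore give the following.

\begin{Theorem}\label{chstructure}
If $X$ is a circuit-hyperplane of a near-regular matroid $N$, then $N=N[A]$ for an $X\times(E(N)-X)$ matrix $A$, over $\mathbb C$ or $\Qa$, that is sequential or a claw.
\end{Theorem}

\section{Counting the Classes}\label{count}

We first show that only boundedly many classes come close to a circuit-hyperplane. We then show that a matroid with too many classes has a minor in which this fails. Throughout this section $K=13^{38}$.

\begin{Lemma}\label{near}
Let $X$ be a circuit-hyperplane of a near-regular matroid $N$, let $Y=E(N)-X$, and let $e\in X$ and $t\in Y$. At most $K$ classes contain a set $(X-e-T)\cup S$ with $T\subseteq X-e$, $S\subseteq Y-t$ and $|T|,|S|\leq18$.
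\end{Lemma}

\begin{proof}
Take the matrix $A$, order and colouring given by Theorem~\ref{chstructure}. List $T\cup S\cup\{e,t\}$ in increasing order. The {\em pattern} of $(T,S)$ records, for each entry, its colour and which of $T$, $S$, $\{e\}$ and $\{t\}$ contains it. A pattern is a word of length at most $38$ in twelve letters, so there are at most $K$ patterns. The pattern determines $A[T+e,S+t]$, and hence the corresponding minor. So it determines whether $(X-e-T)\cup S$ is an $(e,t)$-set.

Suppose that two different pairs with the same pattern give $(e,t)$-sets. At the first position where their lists differ, replace the larger entry by the smaller. The altered list is still increasing and has the same pattern. It therefore gives an $(e,t)$-set, and by Lemma~\ref{moves}$ii)$ the class has not changed. Repeating this makes the lists equal. So each pattern accounts for at most one class.
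\end{proof}

The following definition is modelled on Tutte's way of finding peripheral cycles by making one bridge as large as possible \cite{Tutte}.

\begin{definition}
Fix an element $t$ of a matroid $N$. A hyperplane $H$ with $t\notin H$ is {\em greedy} if the components of $N|H$ can be listed as $B_1,\ldots,B_m$ so that the following holds for each $i$: whenever $Z\supseteq B_1\cup\cdots\cup B_i$ does not span $t$, the set $B_i$ is a component of $N|Z$.
\end{definition}

\begin{Lemma}\label{exists}
Every circuit $C$ that does not span $t$ is contained in a greedy hyperplane.
\end{Lemma}

\begin{proof}
Let $B_1\supseteq C$ be a maximal connected set that does not span $t$. Suppose that $B_1,\ldots,B_{i-1}$ have been chosen, with union $B$. If $B$ is a maximal set not spanning $t$, then it is a hyperplane $H$ and we stop. Otherwise let $B_i$ be a maximal non-empty set that is connected in $N/B$ and does not span $t$ there.

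Let $Z\supseteq B\cup B_i$ not span $t$. By induction $B$ is a union of components of $N|Z$, so $N|(Z-B)=(N/B)|(Z-B)$. The component of this matroid that contains $B_i$ does not span $t$ in $N/B$, so it equals $B_i$ by maximality. Taking $Z=H$ also shows that the $B_i$ are the components of $N|H$.
\end{proof}

\begin{Lemma}\label{inherit}
Let $H$ be a greedy hyperplane of $N$. If $f\notin H+t$, then $H$ is greedy in $N\backslash f$. If $f\in H$, then $H-f$ is a greedy hyperplane of at least one of $N/f$ and $N\backslash f$.
\end{Lemma}

\begin{proof}
The first statement is immediate. For the second, let $f\in B_j$. We use the sets $B_i-f$ in their original order, omitting $B_j-f$ if it is empty.

Suppose that $(N|B_j)/f$ is connected or empty. Then our sets are the components of $(N/f)|(H-f)$. If $Z$ contains the sets up to $B_i-f$ and does not span $t$ in $N/f$, then $B_i$ is a component of $N|(Z+f)$. So $B_i-f$ is a component of $(N/f)|Z$.

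Otherwise $(N|B_j)\backslash f$ is connected by Theorem~\ref{known}$v)$, and $f\in\cl(B_j-f)$. So $H-f$ is a hyperplane of $N\backslash f$, with our sets as its components. The required property of a set $Z$ follows from the property of $Z$ in $N$ when $i<j$, and from that of $Z+f$ when $i\geq j$.
\end{proof}

\begin{Lemma}\label{small}
Let $X$ be a circuit-hyperplane of a near-regular matroid $N$, and let $t\notin X$. If $H$ is a greedy hyperplane and $D=E(N)-H$ is contained in $X+t$, then $|D-t|\leq18$.
\end{Lemma}

\begin{proof}
Represent $N$ as in \eqref{rep}, with $A$ given by Theorem~\ref{chstructure}. We call the elements of $X$ rows and the other elements columns, and identify elements with their vectors. Let $\varphi$ be a linear functional with support $D$. As $D$ is a cocircuit, no functional has a non-empty proper subset of $D$ as its support.

Suppose first that $A$ is a claw, and that $D$ contains rows $x_1<x_2<x_3<x_4$ of one colour $u$. Between each $x_j$ and $x_{j+1}$ there is a column of colour $u$. Otherwise these two rows of $A$ would be equal, and some functional would have support $\{x_j,x_{j+1}\}$. At most one of these three columns is $t$, so two of them, $y<y'$, lie in $H$. Let $R$ be the set of rows of colour $u$ between $y$ and $y'$. Then
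\[u\sum_{x\in R}\varphi(x)=\varphi(y)-\varphi(y')=0.\]
So there is a functional that agrees with $\varphi$ on $R$ and vanishes on $h$ and on $X-R$. It agrees with $\varphi$ on the columns of colour $u$ between $y$ and $y'$, and vanishes on all other columns. Its support is a non-empty subset of $D-x_1$, which is impossible. So in this case $|D-t|\leq9$.

Now suppose that $A$ is sequential. Given any functional $\psi$, attach to each cut of the order, including the two ends, the polynomial
\[f(z)=\psi(h)+\sum_{\text{rows $x$ above the cut}}\psi(x)c(x)+z\sum_{\text{rows $x$ below the cut}}\psi(x).\]
The polynomials at the two ends are constants. On passing a row $x$, the polynomial changes by $\psi(x)(z-c(x))$. On passing a column $y$ it does not change, and $\psi(y)=f(c(y))$. Conversely, any sequence of polynomials that begins and ends with constants, does not change at columns, and changes by a multiple of $z-c(x)$ at each row $x$, comes from a functional.

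Let $x_1<\cdots<x_m$ be the elements of $D$ below $t$. We show that $m\leq9$. The same argument, read in the opposite direction, applies to the elements above $t$. Let $f_j$ be the polynomial of $\varphi$ just above $x_j$, and let $G_j$ be the set of elements strictly between $x_j$ and $x_{j+1}$. Note that $G_j\subseteq H$.

{\em (a) For $2\leq j\leq m$, neither $f_{j-1}$ nor $f_j$ is a multiple of $z-c(x_j)$. In particular, neither is zero.}

If one of them is such a multiple, then both are, and we may replace all the polynomials above $x_j$ by zero. The resulting functional has a support that contains $x_1$ and lies in $D-t$, which is impossible.

{\em (b) For $2\leq j<m$, the set $G_j$ contains a column.}

Suppose not. If $c(x_j)=c(x_{j+1})$, then taking $z-c(x_j)$ between these two rows and zero elsewhere gives support $\{x_j,x_{j+1}\}$. If the colours differ, then $f_{j-1}$ is a linear combination of $z-c(x_j)$ and $z-c(x_{j+1})$. We can then follow $\varphi$ below $x_j$ and pass to the zero polynomial at these two rows. Again the support contains $x_1$ and lies in $D-t$. This proves (b).

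For $2\leq j<m$, it follows that all columns in $G_j$ have the same colour $\gamma_j$, which is the unique root of $f_j$.

{\em (c) For $2\leq j\leq m$, no component of $N|H$ has elements on both sides of $x_j$.}

By (a), the polynomials $f_j$ and $z-c(x_j)$ span all polynomials of degree at most one. So any functional can be left unchanged below $x_j$ and continued above $x_j$ as a multiple of $\varphi$. It then vanishes on the part of $H$ above $x_j$. Hence the spans of the two parts of $H$ meet only in zero, which proves (c).

Let $B_1,B_2,\ldots$ be the components of $N|H$ in their greedy order. For $2\leq j<m$, let $\iota(j)$ be the least $i$ such that $B_i$ contains a column of $G_j$. These numbers are distinct by (c).

{\em (d) If $2\leq j<l<m$ and $\gamma_j=\gamma_l$, then some $k$ with $j<k<l$ has $\iota(k)<\min\{\iota(j),\iota(l)\}$.}

Suppose not, and let $i$ be this minimum. Then $B_1\cup\cdots\cup B_i$ contains no column between $x_{j+1}$ and $x_l$. We have $f_l=\lambda f_j$ for some $\lambda$. Define $\psi$ by using the polynomials of $\lambda\varphi$ below $x_{j+1}$, those of $\varphi$ above $x_l$, and $f_l$ in between. Let $Z$ be the set of elements on which $\psi$ vanishes. Since $\psi(t)=\varphi(t)\neq0$, the set $Z$ does not span $t$. It contains $x_{j+1},\ldots,x_l$, and all of $H$ except possibly some columns between $x_{j+1}$ and $x_l$. So $B_i$ is a component of $N|Z$.

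Choose columns $y\in G_j$ and $y'\in G_l$, one of them in $B_i$. By \eqref{rep},
\[v_{y'}-v_y=\sum_{x\in X,\ y<x<y'}(\gamma_j-c(x))v_x.\]
The rows in this sum form a proper subset of $X$, so together with $y$ they are independent. Hence the support of this dependency is a circuit. This circuit lies in $Z$ and meets $B_i$. By (a) it also contains $x_{j+1}$, which is not in $B_i$. This contradiction proves (d).

By (d), in any interval of $\{2,\ldots,m-1\}$, the index $j$ with least $\iota(j)$ has a colour $\gamma_j$ that occurs nowhere else in the interval. By induction, an interval with at most $s$ colours has length at most $2^s-1$. So $m-2\leq7$, as required.
\end{proof}

We can now drop the assumption that there is a circuit-hyperplane.

\begin{Lemma}\label{close}
Let $H$ be a greedy hyperplane of a near-regular matroid $N$, and let $e\in H$. Then every $(e,t)$-class has a member with at most $18$ elements outside $H$.
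\end{Lemma}

\begin{proof}
Let $\cZ$ be a class. Choose a member with as few elements outside $H$ as possible, and let $T$ be the set of those elements. Consider the minors $N'=N/P\backslash Q$ with the following properties:
\begin{enumerate}[$i)$]
\item $e\in E(N')$, $P\subseteq H$ and $E(N')-H=T+t$;
\item $H\cap E(N')$ is a greedy hyperplane of $N'$;
\item some member of $\cZ$ contains $P$ and avoids $Q$.
\end{enumerate}
By Lemma~\ref{inherit}, the restriction of $N$ to $H\cup T\cup\{t\}$ is one. Choose one with as few elements as possible.

Every member of $\cZ$ as in $iii)$ contains $T$, by the minimality of $|T|$. Suppose that two such members differ on an element $f$. Then $f\in H\cap E(N')$ and $f\neq e$, and $iii)$ is preserved both by deleting and by contracting $f$. By Lemma~\ref{inherit}, one of these operations also preserves $ii)$. This contradicts the choice of $N'$.

So there is just one such member, say $P\cup W$, and $W$ is an $(e,t)$-set of $N'$ with no neighbours. No set $W-f$ with $f\in W$ spans $e$, so $W+e$ is a circuit of $N'$. Adding any further element spans $t$, so $W+e$ is also a hyperplane. As $T\subseteq W$, Lemma~\ref{small} gives $|T|\leq18$.
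\end{proof}

\begin{Theorem}\label{classes}
Let $e$ and $t$ be distinct elements of a near-regular matroid $N$ on an $n$-element set $E$. Then $N$ has fewer than $(2n^{18})^{K+1}$ $(e,t)$-classes.
\end{Theorem}

\begin{proof}
Put $\theta=2n^{18}$, and suppose that there are at least $\theta^{K+1}$ classes. For $0\leq i\leq K+1$ we construct disjoint sets $P_i,Q_i\subseteq E-\{e,t\}$ such that $E-Q_i$ spans $N$. We say that a set {\em fits stage $i$} if it contains $P_i$ and avoids $Q_i$. We also construct a family $\mathcal C_i$ of at least $\theta^{K+1-i}$ classes, each with a member that fits stage $i$. We begin with $P_0=Q_0=\emptyset$, and with $\mathcal C_0$ the family of all classes.

Given stage $i-1$, let $N_i=N/P_{i-1}\backslash Q_{i-1}$ and choose $\cZ_i\in\mathcal C_{i-1}$. There is an $(e,t)$-set of $N_i$ whose union with $P_{i-1}$ is in $\cZ_i$. Together with $e$ it contains a circuit of $N_i$ through $e$. By Lemma~\ref{exists}, this circuit lies in a greedy hyperplane $H_i$ of $N_i$. Two applications of Lemma~\ref{moves}$i)$ give
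\[R_i:=P_{i-1}\cup(H_i-e)\in\cZ_i.\]

Let $D_i=E(N_i)-H_i-t$. For each class in $\mathcal C_{i-1}$ other than $\cZ_i$, choose a member that fits stage $i-1$ and, subject to this, has as few elements in $D_i$ as possible. By Lemma~\ref{close} applied to $N_i$, it has at most $18$. There are at most $n^{18}$ possible intersections with $D_i$, so at least $\theta^{K+1-i}$ of these classes give the same intersection $T_i$. Let $\mathcal C_i$ consist of them, and put
\[P_i=P_{i-1}\cup T_i,\qquad Q_i=Q_{i-1}\cup(D_i-T_i).\]
The set $E-Q_i$ contains $P_{i-1}\cup H_i\cup\{t\}$, so it spans $N$. This completes the construction. Note that $\cZ_1,\ldots,\cZ_{K+1}$ are distinct.

Choose $\cZ\in\mathcal C_{K+1}$, and let $W$ be maximal among the members of $\cZ$ that fit stage $K+1$. By maximality $W+t$ spans $E-Q_{K+1}$, so $H=\cl(W)$ is a hyperplane of $N$. Let $B\subseteq W$ be a basis of $H$, and let $C$ be the circuit in $B+e$. We show that every $\cZ_i$ has a member close to $B$.

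Fix $i$, and let $W^+=H-Q_i-e$. This set contains $W$ and does not span $t$, so it belongs to $\cZ$. It fits stage $i-1$ and meets $D_i$ in $T_i$. Let $f\in T_i$. If $W^+-f$ spanned $e$, then it would be a member of $\cZ$ that fits stage $i-1$ and has fewer than $|T_i|$ elements in $D_i$. This is impossible, as $\cZ\in\mathcal C_i$. It follows that $T_i\subseteq C$, and that every element of $T_i$ is a coloop of $N|W^+$. Hence $B-T_i$ spans $W^+-T_i$.

The set $B-T_i$ is contained in $R_i$. Extend it to a basis $(B-T_i)\cup S_i$ of $R_i$. This basis spans $e$, so it belongs to $\cZ_i$ by Lemma~\ref{moves}$i)$. As $R_i$ does not span $t$, we have $|S_i|\leq|T_i|\leq18$. Moreover $R_i\cap H\subseteq W^+-T_i$, so $S_i$ is disjoint from $H$.

Finally, let $N'=N/(B-C)\backslash(H-B-e)$. This matroid has ground set $C\cup(E-H)$, and $C$ is a circuit-hyperplane of it. Each of the $K+1$ sets $(C-e-T_i)\cup S_i$ is an $(e,t)$-set of $N'$. By Lemma~\ref{near}, two of them are in the same class of $N'$. Adding $B-C$ to both shows that two of the classes $\cZ_i$ are equal, a contradiction.
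\end{proof}

Theorem~\ref{classes} and Lemma~\ref{reduction} together prove Theorem~\ref{cert}. By Lemma~\ref{halving}, Theorem~\ref{main} follows.

\end{document}
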